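\documentclass[a4paper,11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,indentfirst}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large An elementary proof of the splitting theorem\\ for a class of non-$C^2$ functionals
\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}. Primary 58E05; Secondary 47H05, 47J07.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
We give a short, self-contained proof of Lu's splitting theorem for functionals on Hilbert spaces whose gradient is only G\^ateaux differentiable, including its parameterized and equivariant forms. One monotonicity inequality yields both parts of the theorem. The reduction map is obtained from a contraction, and the normal form by moving each point along a hyperbola. The gradient needs to be differentiable only at the points of a dense subspace.}
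\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

In Morse theory on Hilbert spaces, a nondegenerate critical point of a $C^2$ functional is described by the Morse--Palais lemma \cite{Pal}. A degenerate one is described by the splitting theorem of Gromoll and Meyer \cite{GrM}, which reduces the computation of its critical groups to finite dimensions. The $C^2$ assumption excludes most quasi-linear problems. For a variational integral
$$
\int_\Omega F(x,u,\dots,D^mu)\,dx,\qquad u\in W^{m,2}(\Omega,\R^N),
$$
the gradient is usually G\^ateaux differentiable but not Fr\'echet differentiable. Lu \cite{Lu} proved a splitting theorem that covers a large class of such integrals, and applied it to bifurcation problems in \cite{Lu22}. The purpose of this paper is to simplify its proof.

We keep the notation of \cite{Lu}. The letter $H$ stands for a real Hilbert space with inner product $(\cdot,\cdot)$, norm $\|\cdot\|$ and origin $\theta$, and $\mathscr{L}_s(H)$ for the space of its bounded self-adjoint operators. For a closed subspace $Y$, the open and closed balls of radius $r$ about $\theta$ in $Y$ are $B_Y(\theta,r)$ and $\bar B_Y(\theta,r)$. Our standing assumption is the following.

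\begin{hypothesis}\label{hyp}
{\rm $X$ is a dense linear subspace of $H$, $V\subset H$ is an open set containing $\theta$, and $\cL\in C^1(V,\R)$ has a critical point at $\theta$. At each $x\in V\cap X$ the map $\nabla\cL$ has a G\^ateaux derivative
$$
B(x)=P(x)+Q(x),\qquad P(x),\,Q(x)\in\mathscr{L}_s(H),\quad Q(x)\ \hbox{compact}.
$$
Whenever a sequence $(x_k)\subset V\cap X$ tends to $\theta$ in $H$,\\
{\bf (D2)} $P(x_k)h\to P(\theta)h$ for every $h\in H$;\\
{\bf (D3)} $\|Q(x_k)-Q(\theta)\|\to0$;\\
{\bf (D4)} for some $C_0>0$ and all large $k$, $(P(x_k)h,h)\ge C_0\|h\|^2$ for every $h\in H$.}
\end{hypothesis}

This is implied by \cite[Hypothesis 1.1]{Lu}, whose labels we retain. That hypothesis also contains a condition (D1), which places the eigenvectors of $B(\theta)$ with non-positive eigenvalues in $X$, and the splitting theorem is proved there for $X=H$. We need neither restriction.

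The only earlier proof that we know is the one in \cite{Lu}. It finds the reduction map with the Browder--Skrypnik degree. This requires the $(S)_+$ property of the gradient and an estimate on the boundary of a box, which was corrected in October 2026. The degree is evaluated by a Poincar\'e--Hopf formula and a Morse--Palais lemma. Uniqueness, continuity and the Lipschitz property of the reduction map are then shown one at a time, and the reduced functional is differentiated through a min--max characterization. Finally, the normal form is taken from a parameterized version \cite[Theorem A.1]{Lu13} of a theorem of Duc, Hung and Khai \cite{DHK}.

None of these results is used below. Apart from calculus and basic Hilbert space theory, we use the uniform boundedness principle and Banach's fixed point theorem.

Several of our ideas are old. Changing the sign of one component of the gradient of a saddle function to get a monotone operator is Rockafellar's construction \cite{Ro}. The reduction of saddle functionals is due to Castro and Lazer \cite{CaLa} and Amann \cite{Am}. The iteration that solves a Lipschitz, strongly monotone equation is Zarantonello's \cite{Za}. The weak convergence argument in Lemma~\ref{lem:mono} is of the usual kind, and takes the place of \cite[Lemmas 2.5, 2.6]{Lu}.

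The monotonicity of a functional along the hyperbolas $e^tu^++e^{-t}u^-$ is one of the hypotheses of \cite{DHK}, and appears as inequality (2.4) in \cite{Lu}. Linear hyperbolic flows with this property were used to build Morse complexes by Abbondandolo and Schwarz \cite{AbSc} and by Asselle, Cingolani and Starostka \cite{ACS1,ACS2}. Matching level sets along flow lines is also a standard device. Other Morse lemmas for functions with Lipschitz gradient were given by Ioffe and Schwartzman \cite{IoSc}. Our contribution is to show that one inequality makes the contraction work under Hypothesis~\ref{hyp}, and that the same inequality lets the hyperbolas produce the Morse chart in a single step.

\section{The splitting theorem and its proof}

\subsection{Statements of the results}

Let $H^+$, $H^0$, $H^-$ be the spectral subspaces of $B(\theta)$ for $(0,\infty)$, $\{0\}$, $(-\infty,0)$. Write $P^\ast$ for the orthogonal projection onto $H^\ast$ and $h^\ast=P^\ast h$, where $\ast=+,0,-$.

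The space $H^0\oplus H^-$ is finite dimensional. Indeed, (D4) for the constant sequence gives $(Q(\theta)h,h)\le-C_0\|h\|^2$ on this space, whereas a compact operator sends every infinite orthonormal sequence to a null sequence. We put
$$
E=H^+\oplus H^-,\qquad \cQ_r=B_{H^+}(\theta,r)+B_{H^-}(\theta,r),\qquad q(u)=\|u^+\|^2-\|u^-\|^2.
$$

\begin{theorem}[Splitting Theorem]\label{th:split}
Under Hypothesis~\ref{hyp} there are $\epsilon,r>0$ with the following properties.
\begin{enumerate}
\item[\bf (I)] Exactly one continuous map $\varphi:B_{H^0}(\theta,\epsilon)\to E$ satisfies $\varphi(\theta)=\theta$ and
\begin{equation}\label{e:red}
z+\varphi(z)\in V,\qquad (I-P^0)\nabla\cL(z+\varphi(z))=\theta\qquad\forall z\in B_{H^0}(\theta,\epsilon).
\end{equation}
This map is Lipschitz.
\item[\bf (II)] There is a homeomorphism $\Phi(z,u)=z+\varphi(z)+\phi_z(u)$ from $B_{H^0}(\theta,\epsilon)\times\cQ_r$ onto an open neighborhood $W\subset V$ of $\theta$ such that
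\begin{equation}\label{e:normal}
\cL(\Phi(z,u))=\|u^+\|^2-\|u^-\|^2+\cL(z+\varphi(z)).
\end{equation}
Here $\phi_z(u)=e^tu^++e^{-t}u^-$ for a real number $t$ depending on $(z,u)$. In particular, $\Phi(z,\theta)=z+\varphi(z)$, and $\phi_z(u)\in H^-$ exactly when $u^+=\theta$.
\item[\bf (III)] The function $\cL^\circ(z)=\cL(z+\varphi(z))$ is of class $C^1$. Its derivative is Lipschitz and is given by $D\cL^\circ(z)[v]=D\cL(z+\varphi(z))[v]$ for $v\in H^0$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 2.2]{Lu}, with equal radii in $H^+$ and $H^-$. We prove it with parameters, at almost no extra cost. Theorem~\ref{th:split} is the case $\lambda=0$ of the next statement.

\begin{theorem}[Parameterized Splitting Theorem]\label{th:param}
Assume Hypothesis~\ref{hyp}. Let $\cG_1,\dots,\cG_n\in C^1(V,\R)$ have gradients that vanish at $\theta$ and are Lipschitz near $\theta$, and set $\cL_\lambda=\cL+\sum_j\lambda_j\cG_j$. There are $\delta,\epsilon,r>0$ such that {\rm (I)--(III)} hold for every $\cL_\lambda$ with $\lambda\in\Lambda:=[-\delta,\delta]^n$, the spaces $H^\ast$ being still those of $B(\theta)$. The resulting objects $\varphi_\lambda$, $\Phi_\lambda$, $W_\lambda$, $\cL^\circ_\lambda$ also satisfy:
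\begin{enumerate}
\item[\bf (IV)] The map $(\lambda,z)\mapsto\varphi_\lambda(z)$ is Lipschitz, and $(\lambda,z,u)\mapsto(\lambda,\Phi_\lambda(z,u))$ is a homeomorphism from $\Lambda\times B_{H^0}(\theta,\epsilon)\times\cQ_r$ onto an open subset of $\Lambda\times H$.
\item[\bf (V)] If a group acts orthogonally on $H$ and preserves $V$, $\cL$ and all $\cG_j$, then $\varphi_\lambda$ and $\Phi_\lambda$ are equivariant and $\cL^\circ_\lambda$ is invariant.
\end{enumerate}
\end{theorem}

In the corresponding result \cite[Theorem 2.16]{Lu}, each $\nabla\cG_j$ has a G\^ateaux derivative that is continuous at $\theta$. Such a gradient is Lipschitz near $\theta$ by the mean value theorem, so our assumption is weaker. The image in (IV) is written there as a product $\Lambda\times W$, but $W$ has to be read as depending on $\lambda$. For example, if $H=\R^2$ and $\cL(z,u)=\cG_1(z,u)=u^2$, then (\ref{e:normal}) forces $(1+\lambda)\sup_{W_\lambda}u^2=r^2$.

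The nondegenerate case gives \cite[Theorems 2.1, 2.9]{Lu}, where the critical value is taken to be $0$.

\begin{corollary}[Morse--Palais Lemma]\label{cor:MP}
In Theorem~\ref{th:param}, suppose that $H^0=\{\theta\}$. Then $\theta$ is an isolated critical point of each $\cL_\lambda$, and $\cL_\lambda\circ\Phi_\lambda=q+\cL_\lambda(\theta)$ on $\cQ_r$. For every closed subspace $\hat H\supset H^-$, the map $\Phi_\lambda$ takes $\cQ_r\cap\hat H$ homeomorphically onto $W_\lambda\cap\hat H$.
\end{corollary}

\noindent{\bf Strategy of the proof and plan of this section}.\quad
The usual contraction argument for $\varphi$ needs $\|B(x)-B(\theta)\|$ to be small, and (D2) does not provide this. We work instead with
\begin{equation}\label{e:N}
J=P^+-P^-,\qquad N_\lambda(x)=J\nabla\cL_\lambda(x)+P^0x.
\end{equation}
In Section~\ref{sec:lemmas} we show that $N_\lambda$ is Lipschitz and strongly monotone near $\theta$. We also prove a Morse lemma there, for functions that increase along the orbits of $e^{tJ}$. In Section~\ref{sec:ift} we obtain $z+\varphi_\lambda(z)$ as the solution of $N_\lambda(x)=z$. Section~\ref{sec:proof} combines these facts. The assumptions of Theorem~\ref{th:param} are in force throughout.

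\subsection{A monotonicity lemma and a Morse lemma with parameters}\label{sec:lemmas}

\begin{lemma}\label{lem:mono}
There are $R,\delta>0$ and $0<c<M$ such that $U:=\bar B_H(\theta,R)\subset V$ and, for every $\lambda\in\Lambda=[-\delta,\delta]^n$, the maps $\nabla\cL_\lambda$ and $N_\lambda$ are $M$-Lipschitz on $U$ and
\begin{equation}\label{e:mono}
(N_\lambda(x)-N_\lambda(y),\,x-y)\ge c\|x-y\|^2\qquad\forall x,y\in U.
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
{\bf Step 1}. By (D2) and (D3), $B(x_k)\to B(\theta)$ strongly whenever $x_k\to\theta$ in $V\cap X$. By the uniform boundedness principle, $\|B(x_k)\|$ is bounded along every such sequence. Hence $B$ is bounded on $U\cap X$ if $R$ is small.

\medskip
\noindent{\bf Step 2}. Put $A(x)=JB(x)+P^0$. Since $A(\theta)=|B(\theta)|+P^0$, we have $(A(\theta)h,h)>0$ for $h\ne\theta$. We claim that, for some $c>0$ and all small $R$,
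\begin{equation}\label{e:coercive}
(A(x)h,h)\ge2c\|h\|^2\qquad\forall x\in U\cap X,\ \forall h\in H.
\end{equation}
If not, there are $x_k\to\theta$ in $V\cap X$ and unit vectors $h_k$ with $(A_kh_k,h_k)<1/k$, where $A_k=A(x_k)$. After passing to a subsequence, $h_k=h+w_k$ with $w_k\rightharpoonup\theta$. We have
$$
(A_kh_k,h_k)=(A_kh,h_k)+(w_k,A_k^\ast h)+(A_kw_k,w_k).
$$
Both $A_kh$ and $A_k^\ast h=B(x_k)Jh+h^0$ converge in norm to $A(\theta)h$. So the first term tends to $(A(\theta)h,h)$ and the second to $0$.

For the third term, note that $K=I-J=P^0+2P^-$ has finite rank, so $Kw_k\to\theta$. Also $Q(x_k)w_k\to\theta$, by (D3) and the compactness of $Q(\theta)$. Step 1 and (D4) now give
\begin{align*}
(A_kw_k,w_k)&\ge(B(x_k)w_k,Jw_k)\\
&=(P(x_k)w_k,w_k)+(Q(x_k)w_k,w_k)-(B(x_k)w_k,Kw_k)\ge C_0\|w_k\|^2+o(1).
\end{align*}
Thus $(A(\theta)h,h)+C_0\limsup_k\|w_k\|^2\le0$. It follows that $h=\theta$ and $w_k\to\theta$, which contradicts $\|h_k\|=1$.

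\medskip
\noindent{\bf Step 3}. The set $U\cap X$ is convex. For $x,y\in U\cap X$ and $w\in H$, the mean value theorem therefore gives a point $x'\in U\cap X$ with
$$
(\nabla\cL(x)-\nabla\cL(y),w)=(B(x')(x-y),w).
$$
By Step 1, $\nabla\cL$ is Lipschitz on $U\cap X$. Taking $w=J(x-y)$ and using (\ref{e:coercive}), we get (\ref{e:mono}) on $U\cap X$ for $\lambda=0$, with constant $2c$. Both estimates extend to $U$, because $U\cap X$ is dense in $U$ and $\nabla\cL$ is continuous.

Finally, take $R$ and then $\delta$ so small that $\sum_j\lambda_j\nabla\cG_j$ is $c$-Lipschitz on $U$ for all $\lambda\in\Lambda$. Since $\|J\|\le1$, the lemma follows for any sufficiently large $M$.
\end{proof}

For $u\in E$ we have $e^{tJ}u=e^tu^++e^{-t}u^-$. The next proposition is independent of Hypothesis~\ref{hyp}, and holds for any orthogonal splitting $E=H^+\oplus H^-$.

\begin{proposition}\label{prop:morse}
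Let $Z$ be a metric space and let $\rho,c,M>0$. Let $(p,v)\mapsto F_p(v)$ be a continuous real function on $Z\times B_E(\theta,\rho)$ such that each $F_p$ is of class $C^1$ and
\begin{equation}\label{e:F}
F_p(\theta)=0,\qquad\|DF_p(v)\|\le M\|v\|,\qquad DF_p(v)[Jv]\ge c\|v\|^2.
\end{equation}
Then there are $T,r>0$ with the following properties. For $p\in Z$ and $u\in\cQ_r$, the arc
$$
\Gamma(u)=\{e^{tJ}u\ |\ |t|\le T\}
$$
lies in $B_E(\theta,\rho)$ and contains exactly one point $\phi_p(u)$ with $F_p(\phi_p(u))=q(u)$. The map $(p,u)\mapsto(p,\phi_p(u))$ is a homeomorphism from $Z\times\cQ_r$ onto an open subset of $Z\times E$.
\end{proposition}

\begin{proof}[\bf Proof]
Choose $T>0$ with $e^{2T}\ge\max\{4/c,M^2/c\}$, and let $r=e^{-T}\rho/2$. Then $\Gamma(u)\subset B_E(\theta,\rho)$ for $u\in\cQ_r$.

\medskip
\noindent{\bf Step 1}. We show that
\begin{equation}\label{e:sandwich}
q(e^{-TJ}v)\le F_p(v)\le q(e^{TJ}v)\qquad\forall v\in B_E(\theta,\rho).
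\end{equation}
Since $v=Jv+2v^-$, (\ref{e:F}) gives
$$
DF_p(v)[v]\ge c\|v\|^2-2M\|v\|\,\|v^-\|\ge\frac c2\|v\|^2-\frac{2M^2}{c}\|v^-\|^2.
$$
Apply this at $sv$, divide by $s$ and integrate over $0<s\le1$. The result is
$$
F_p(v)\ge\frac c4\|v\|^2-\frac{M^2}{c}\|v^-\|^2\ge e^{-2T}\|v^+\|^2-e^{2T}\|v^-\|^2=q(e^{-TJ}v).
$$
The other inequality follows on replacing $F_p$ by $-F_p$ and exchanging $H^+$ with $H^-$, which preserves (\ref{e:F}).

\medskip
\noindent{\bf Step 2}. The arc $\Gamma(\theta)$ is a single point, at which $F_p=q=0$. Along every other arc, $q$ and $F_p$ (where it is defined) increase strictly, because
$$
\frac{d}{dt}\,q(e^{tJ}u)=2\|e^{tJ}u\|^2,\qquad\frac{d}{dt}\,F_p(e^{tJ}u)\ge c\|e^{tJ}u\|^2.
$$
For $u\in\cQ_r$, (\ref{e:sandwich}) applied at the two ends of $\Gamma(u)$ gives $F_p(e^{-TJ}u)\le q(u)\le F_p(e^{TJ}u)$. By the intermediate value theorem, $\phi_p(u)$ exists and is unique. In the same way, (\ref{e:sandwich}) shows that for $\|v\|<\rho$ the arc $\Gamma(v)$ contains exactly one point $\chi_p(v)$ with $q(\chi_p(v))=F_p(v)$. Since $v\in\Gamma(u)$ if and only if $u\in\Gamma(v)$, we have
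\begin{equation}\label{e:inverse}
v=\phi_p(u)\iff u=\chi_p(v)\qquad\hbox{for }u\in\cQ_r,\ v\in B_E(\theta,\rho).
\end{equation}

\noindent{\bf Step 3}. Let $(p_k,u_k)\to(p,u)$ in $Z\times\cQ_r$, and write $\phi_{p_k}(u_k)=e^{t_kJ}u_k$ with $|t_k|\le T$. Every subsequence has a further subsequence along which $t_k$ converges to some $t$. The limit $e^{tJ}u$ lies on $\Gamma(u)$ and satisfies $F_p(e^{tJ}u)=q(u)$, so it equals $\phi_p(u)$. Hence $\phi$ is jointly continuous, and the same argument applies to $\chi$.

By (\ref{e:inverse}), the map $(p,u)\mapsto(p,\phi_p(u))$ is a homeomorphism onto
$$
\{(p,v)\in Z\times B_E(\theta,\rho)\ |\ \chi_p(v)\in\cQ_r\}.
$$
This set is open because $\chi$ is continuous.
\end{proof}

The theorem of \cite{DHK} applies in normed spaces and needs no quadratic bounds. Its chart is built by first maximizing over $H^-$ and then rescaling the two components separately. The bounds (\ref{e:F}) are what allow us to avoid that construction, since they confine the time $t$ to a compact interval.

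\subsection{An implicit function theorem by contraction}\label{sec:ift}

Fix $R,\delta,c,M$ as in Lemma~\ref{lem:mono}, and put $\epsilon=cR/2$ and $Z=\Lambda\times B_{H^0}(\theta,\epsilon)$.

\begin{proposition}\label{prop:ift}
For each $(\lambda,z)\in Z$ there is exactly one point $\xi=\xi(\lambda,z)\in U$ with
\begin{equation}\label{e:xi}
P^0\xi=z\qquad\hbox{and}\qquad\nabla\cL_\lambda(\xi)\in H^0.
\end{equation}
The map $\xi:Z\to H$ is Lipschitz, and $\|\xi(\lambda,z)\|\le\|z\|/c<R/2$.
\end{proposition}

\begin{proof}[\bf Proof]
The operator $J$ has kernel $H^0$ and range $E$, so (\ref{e:xi}) is equivalent to $N_\lambda(\xi)=z$. Put
$$
\tau=c/M^2,\qquad\kappa=\sqrt{1-c^2/M^2}<1,\qquad S(x)=x-\tau(N_\lambda(x)-z).
$$
For $x,y\in U$, Lemma~\ref{lem:mono} gives
$$
\|S(x)-S(y)\|^2\le(1-2\tau c+\tau^2M^2)\|x-y\|^2=\kappa^2\|x-y\|^2.
$$
Since $S(\theta)=\tau z$, we also have $\|S(x)\|\le\kappa R+\tau\epsilon=\bigl(\kappa+\frac12(1-\kappa^2)\bigr)R\le R$. So $S$ is a contraction of $U$ into itself, and $\xi$ is its unique fixed point.

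By (\ref{e:mono}), $c\|x-y\|\le\|N_\lambda(x)-N_\lambda(y)\|$ on $U$. With $x=\xi$ and $y=\theta$ this gives $c\|\xi\|\le\|z\|$. With $y=\xi'=\xi(\lambda',z')$ it gives
\begin{align*}
c\|\xi-\xi'\|&\le\|z-z'\|+\|N_{\lambda'}(\xi')-N_\lambda(\xi')\|\\
&\le\|z-z'\|+\sum_j|\lambda_j-\lambda'_j|\,\sup_U\|\nabla\cG_j\|.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of the parameterized splitting theorem}\label{sec:proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:param}]
{\bf Step 1}.\quad{\it Proof of {\rm (I)}.} Put $\varphi_\lambda(z)=\xi(\lambda,z)-z\in E$. By Proposition~\ref{prop:ift}, this map is Lipschitz in $(\lambda,z)$, vanishes at $z=\theta$ and satisfies (\ref{e:red}) for $\cL_\lambda$.

Let $\tilde\varphi$ be another continuous solution with $\tilde\varphi(\theta)=\theta$. The set where $\tilde\varphi=\varphi_\lambda$ is closed and contains $\theta$. It is also open: near any of its points $z+\tilde\varphi(z)$ stays in $U$, where the solution of (\ref{e:xi}) is unique. Hence this set is the whole ball.

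\medskip
\noindent{\bf Step 2}.\quad{\it Proof of {\rm (II)} and {\rm (IV)}.} For $p=(\lambda,z)\in Z$, $\xi=\xi(p)$ and $v\in B_E(\theta,R/2)$, we have $\xi+v\in U$. Define
$$
F_p(v)=\cL_\lambda(\xi+v)-\cL_\lambda(\xi),
$$
which is continuous in $(p,v)$. Since $\nabla\cL_\lambda(\xi)$ is orthogonal to $E$,
$$
DF_p(v)[w]=(\nabla\cL_\lambda(\xi+v)-\nabla\cL_\lambda(\xi),\,w)\qquad\forall w\in E.
$$
Lemma~\ref{lem:mono} therefore gives $\|DF_p(v)\|\le M\|v\|$ and
$$
DF_p(v)[Jv]=(N_\lambda(\xi+v)-N_\lambda(\xi),\,v)\ge c\|v\|^2.
$$
Take $r$ and $\phi_p$ from Proposition~\ref{prop:morse}, and set $\Phi_\lambda(z,u)=\xi(p)+\phi_p(u)$. The identity $F_p(\phi_p(u))=q(u)$ is (\ref{e:normal}).

The shear $(\lambda,z,v)\mapsto(\lambda,z+\varphi_\lambda(z)+v)$ is a homeomorphism from $Z\times E$ onto the open subset $\Lambda\times(B_{H^0}(\theta,\epsilon)+E)$ of $\Lambda\times H$. The map in (IV) is the homeomorphism of Proposition~\ref{prop:morse} followed by this shear. This proves (IV), and (II) follows by fixing $\lambda$.

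\medskip
\noindent{\bf Step 3}.\quad{\it Proof of {\rm (III)}.} Let $\xi=\xi(\lambda,z)$ and $\xi'=\xi(\lambda,z')$. Since $\nabla\cL_\lambda$ and $\xi(\lambda,\cdot)$ are Lipschitz and $\nabla\cL_\lambda(\xi)\in H^0$,
\begin{align*}
\cL_\lambda^\circ(z')-\cL_\lambda^\circ(z)&=(\nabla\cL_\lambda(\xi),\xi'-\xi)+O(\|\xi'-\xi\|^2)\\
&=(\nabla\cL_\lambda(\xi),z'-z)+O(\|z'-z\|^2).
\end{align*}
Thus $\nabla\cL^\circ_\lambda(z)=\nabla\cL_\lambda(\xi(\lambda,z))$, and this is Lipschitz in $z$.

\medskip
\noindent{\bf Step 4}.\quad{\it Proof of {\rm (V)}.} Each group element $g$ commutes with $\nabla\cL_\lambda$. It therefore commutes with $B(\theta)$, with the projections $P^\ast$ and with $J$. Uniqueness in Proposition~\ref{prop:ift} gives $\xi(\lambda,gz)=g\,\xi(\lambda,z)$. So $\cL_\lambda^\circ$ is invariant, and $F_{(\lambda,gz)}(gv)=F_{(\lambda,z)}(v)$. Since $g$ preserves $q$ and maps $\Gamma(u)$ onto $\Gamma(gu)$, uniqueness in Proposition~\ref{prop:morse} gives $\phi_{(\lambda,gz)}(gu)=g\,\phi_{(\lambda,z)}(u)$.
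\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:MP}]
By Proposition~\ref{prop:ift}, $\theta$ is the only critical point of $\cL_\lambda$ in $U$. The normal form is (\ref{e:normal}). A subspace $\hat H\supset H^-$ is invariant under $P^-$ and $P^+=I-P^-$, and hence under every $e^{tJ}$. Thus $\Phi_\lambda(u)\in\hat H$ if and only if $u\in\hat H$.
\end{proof}

\begin{remark}
{\rm Two auxiliary statements of \cite{Lu}, both for $X=H$, follow from the same estimates. Neither is needed above.

{\bf (i)} In \cite[Theorem 2.12]{Lu} the Lipschitz constant of $\varphi_\lambda$ is at most $3$. It can be made arbitrarily small. Let $\xi,\xi'$ be as in Step 3 of the proof of Theorem~\ref{th:param}, and put $y=z'+\varphi_\lambda(z)\in U$ and $w=y-\xi'=\varphi_\lambda(z)-\varphi_\lambda(z')$. By (\ref{e:mono}) and (\ref{e:xi}),
$$
c\|w\|^2\le(\nabla\cL_\lambda(y)-\nabla\cL_\lambda(\xi'),Jw)=(\nabla\cL_\lambda(y)-\nabla\cL_\lambda(\xi),Jw).
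$$
Since $y-\xi=z'-z\in H^0$, the mean value theorem gives
$$
c\|w\|\le\Bigl(\sup_{x\in U}\|B(x)P^0\|+O(\delta)\Bigr)\|z-z'\|.
$$
As $x\to\theta$, $B(x)P^0\to B(\theta)P^0=0$ in norm, because $\dim H^0<\infty$. It remains to decrease $R$ and $\delta$, keeping $c$ fixed.

{\bf (ii)} The contraction in Proposition~\ref{prop:ift} solves $N_0(\xi)=z$ for every $z\in B_H(\theta,\epsilon)$. If $H^0=\{\theta\}$, then $\nabla\cL=JN_0$ and $J$ is an isometry of $H$ onto itself. So $\nabla\cL$ is a bi-Lipschitz homeomorphism between neighborhoods of $\theta$. This gives the inverse function theorem \cite[Theorem 2.13]{Lu}.}
\end{remark}

\end{document}
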